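\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\Sym}{\mathfrak S}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\pagestyle{plain}

\title{Counting Laman graphs and globally rigid graphs up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is rigid if its edge lengths determine a generic placement of its vertices locally up to isometry, and globally rigid if they determine it uniquely up to isometry. On the line, the minimally rigid graphs are the trees and the globally rigid graphs are the nonseparable graphs, whose isomorphism classes were counted by Otter and by Robinson. We solve the corresponding problems in the plane. We give an explicit recurrence for the number of unlabelled Laman graphs, and an inversion formula for the generating series of globally rigid graphs. The unlabelled graphs of either kind on $n$ vertices can thus be counted in time $e^{O(\sqrt n)}$, and the labelled globally rigid graphs in polynomial time.
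\end{abstract}

\maketitle

\section{Introduction}
For $n\geq 2$, consider a simple graph whose $n$ vertices are placed at generic points of the plane. It is \emph{rigid} if every nearby placement with the same edge lengths is congruent to the given one, and \emph{globally rigid} if every placement with the same edge lengths is. It is \emph{redundantly rigid} if it is rigid and stays so when any one edge is deleted.

Write $V(A)$ for the set of endpoints of a set of edges $A$, and call $A$ \emph{sparse} if
$$|B|\leq 2|V(B)|-3\quad\hbox{for all nonempty } B\subseteq A\ .$$
By a theorem of Pollaczek-Geiringer \cite{PG} and Laman \cite{La}, the minimally rigid graphs, or \emph{Laman graphs}, are the sparse graphs with $2n-3$ edges. The sparse sets are the independent sets of the \emph{rigidity matroid}, whose rank function we denote by $r$. A graph is \emph{$M$-connected} if it has no isolated vertices and its edge set is nonempty and connected in this matroid. We include the single edge $K_2$.

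In this paper we count the Laman graphs and the globally rigid graphs up to isomorphism, for all $n$. The numbers of Laman graphs,
$$1,\ 1,\ 1,\ 3,\ 13,\ 70,\ 608,\ 7222,\ 110132,\ \ldots\qquad (n=2,3,\ldots),$$
are recorded in \cite{OEIS} for $n\leq 15$. To our knowledge, neither family has been counted up to isomorphism except by listing the graphs, as is done for Laman graphs in \cite{CGG,GKT}. Such a list has at least $(n-2)!/(n2^{n-2})$ entries, since one obtains a Laman graph by repeatedly joining a new vertex to two old ones.

The analogous questions on the line are classical. There the rigid graphs are the connected ones. If $g(x)$ is the generating series of all unlabelled graphs, then the connected ones are counted by
\begin{equation}\label{cadogan}
\sum_{k\geq 1}\frac{\mu(k)}{k}\log g(x^k)\ ,
\end{equation}
where $\mu$ is the M\"obius function \cite{Ca}. Trees were counted by Otter \cite{Ot}, and nonseparable graphs by Robinson \cite{Ro}. These results use the fact that the pieces of a graph are disjoint, or are arranged in a tree. The rigid pieces of a graph in the plane have neither property.

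Our results are stated using Walsh's index series \cite{Wa}. Let $\sigma$ be a permutation of a finite set $V$. An orbit of length $\ell$ of $\sigma$ on the edges of the complete graph $K(V)$ has weight $c_\ell$ if $\sigma^\ell$ exchanges the two ends of its edges, and weight $b_\ell$ otherwise. Here the $b_\ell$ and $c_\ell$ are indeterminates. The weight $w_\sigma(A)$ of a $\sigma$-invariant set of edges is the product of the weights of its orbits. All classes of graphs will be closed under isomorphism. For a class $\cF$, let $\cF(\sigma)$ be the total weight of its $\sigma$-invariant members with vertex set $V$, and put
$$W_\cF:=\sum_{n}\frac{x^n}{n!}\sum_{\sigma\in\Sym_n}\cF(\sigma)\ \in\ \Lambda:=\Q[b_1,c_1,b_2,c_2,\ldots][[x]]\ .$$
By Burnside's lemma, setting $b_\ell=c_\ell=y^\ell$ gives the series which counts the unlabelled members of $\cF$ by vertices and edges. With $t$ a further variable, let $\psi_k$ be the substitution
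$$x\mapsto x^k,\quad y\mapsto y^k,\quad t\mapsto t^k,\quad b_\ell\mapsto b_{k\ell},\quad c_\ell\mapsto c_{k\ell}\ .$$

Fix a class $\cK$ of $M$-connected graphs. A set of edges is \emph{admissible} if all of its components in the rigidity matroid belong to $\cK$. For $\cK=\{K_2\}$ this means that it is sparse. Define
\begin{align*}
Z(\sigma)&:=\sum_{A} t^{r(A)}\,w_\sigma(A)\ ,\\
L(\sigma)&:=\sum_{k\geq 1}\frac{\mu(k)}{k}\,\psi_k\log Z(\sigma^k)\ ,
\end{align*}
where $A$ runs over the admissible $\sigma$-invariant subsets of $K(V)$. The second series resembles \eqref{cadogan}, but the vertex set is now fixed and the logarithm is expanded in the variable which records the rank. We write $\cyc$ for the number of cycles of a permutation.

\begin{thm}\label{congthm}
Let $\sigma$ be a permutation of a set $V$ with $n\geq 2$ elements. Then
\begin{equation}\label{cong}
\sum_{U\subseteq V,\ \sigma U=U}(-1)^{\cyc(\sigma|_{V\setminus U})}\,L(\sigma|_U)\ \equiv\ \cK(\sigma)\,t^{2n-3}\pmod{t^{2n-2}}\ .
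\end{equation}
\end{thm}

Since $Z(\sigma)$ has degree at most $2n-3$ in $t$, this congruence is just strong enough to determine it from the weights $\cK(\sigma)$. Taking $\cK=\{K_2\}$ counts the unlabelled Laman graphs (corollary \ref{laman}). Taking for $\cK$ the class $\cM$ of all $M$-connected graphs, we shall see that it also determines $W_\cM$.

Now let $\cG$ be the class of globally rigid graphs with at least four vertices. The smaller globally rigid graphs are complete. Starting from $W_\cM$, put
\begin{equation}\label{PN}
\begin{aligned}
P^+&:=\frac{2}{x^2}\frac{\partial W_\cM}{\partial b_1}\ ,&\qquad N^+&:=(1+b_1)P^+-1\ ,\\
P^-&:=\frac{2}{x^2}\frac{\partial W_\cM}{\partial c_1}\ ,& N^-&:=(1+c_1)P^--1\ .
\end{aligned}
\end{equation}
We have $P^\pm\equiv 1 \pmod x$, so there are unique $H^\pm\in x\Lambda$ such that
\begin{equation}\label{H}
\log P^+=\sum_{k\geq1}\frac{\psi_kH^+}{k}\ ,\qquad
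\log P^-=\sum_{k\ \mathrm{odd}}\frac{\psi_kH^-}{k}+\sum_{k\ \mathrm{even}}\frac{\psi_kH^+}{k}\ .
\end{equation}
Let $\Theta:\Lambda\to\Lambda$ be the substitution $b_\ell\mapsto\psi_\ell N^+$, $c_\ell\mapsto\psi_\ell N^-$, which fixes $x$.

\begin{thm}\label{invthm}
The substitution $\Theta$ is invertible, and
\begin{equation}\label{inv}
W_\cG=\Theta^{-1}\Big(W_\cM-\frac{x^2}{2}\sum_{\pm}\big(N^\pm-H^\pm-N^\pm H^\pm\big)\Big)\ .
\end{equation}
\end{thm}

Neither formula requires a list of graphs, and we obtain the following bounds.

\begin{cor}\label{time}
For each of the following classes, the number of isomorphism classes with $n$ vertices and $m$ edges can be computed in $e^{O(\sqrt n)}$ bit operations: Laman graphs, rigid graphs, redundantly rigid graphs, $M$-connected graphs, circuits of the rigidity matroid, and globally rigid graphs. The number of labelled globally rigid graphs with $n$ vertices and $m$ edges can be computed in time polynomial in $n$.
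\end{cor}

The first bound has the same form as the cost of evaluating P\'olya's formula for the number of all unlabelled graphs, which is a sum over the partitions of $n$.

\begin{rmk}
The proof of theorem \ref{congthm} is an equivariant version, for matroids, of the logarithmic expansion of the chromatic and dichromatic polynomials over nonseparable subgraphs, due to Tutte \cite{Tu2} and developed by Biggs \cite{Bi}. Theorem \ref{invthm} rests on Jackson and Jord\'an's description of globally rigid and $M$-connected graphs \cite{JJ}. To turn that description into a formula we adapt Walsh's enumeration of $3$-connected graphs \cite{Wa}, using Otter's dissimilarity argument as in \cite{CFKS,GLLW}. The device of specializing the variables before inverting is due to Robinson and Walsh \cite{RW}. The input that these methods need is the series $W_\cM$, which theorem \ref{congthm} supplies.
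\end{rmk}

\section{The rigidity matroid}
We collect the facts about rigidity that will be used; see \cite{CJJT} for a survey. Choose generic points $p_v$ in the plane, for $v\in V$. To the edge $uv$ attach the vector in $(\mathbf R^2)^V$ with entry $p_u-p_v$ at $u$, entry $p_v-p_u$ at $v$, and zeros elsewhere. By \cite{PG,La}, a set of these vectors is linearly independent if and only if the corresponding set of edges is sparse, and a graph on $n\geq2$ vertices is rigid if and only if its rank is $2n-3$. In particular,
\begin{equation}\label{rank}
1\leq r(A)\leq 2|V(A)|-3\quad\hbox{for } A\neq\emptyset\ .
\end{equation}

A \emph{circuit} is a minimal dependent set. Two edges of $A$ lie in the same \emph{component} if they are equal or lie on a common circuit contained in $A$. The word component will always have this meaning, and we call $A$ $M$-connected if it has exactly one component. As in any matroid, $A$ is the direct sum of its components, and an $M$-connected set has no partition into two nonempty parts whose ranks add up to its rank.

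Suppose that $V_1$ and $V_2$ have two vertices $u,v$ in common. Then $K(V_1)\cup K(V_2)$ contains all the edges of $K(V_1\cup V_2)$ which meet $\{u,v\}$, and these form a Laman graph. Hence
\begin{equation}\label{glue}
r\big(K(V_1)\cup K(V_2)\big)=2|V_1\cup V_2|-3\ .
\end{equation}

\begin{lem}[see {\cite[\S3]{JJ}}]\label{connrank}
If $X$ is $M$-connected, then $r(X)=2|V(X)|-3$.
\end{lem}
\begin{proof}
The assertion is that $X$ spans $K(V(X))$. This is clear for a single edge. A circuit $X$ satisfies $|X|\geq 2|V(X)|-2$ and $r(X)=|X|-1$, so it holds for circuits. By \eqref{glue}, it passes to the union of two sets with a common edge. Finally, an $M$-connected set with at least two edges is a union of circuits through one fixed edge.
\end{proof}

The one deep result that we need combines work of Hendrickson \cite{He}, Connelly \cite{Co}, and Jackson and Jord\'an \cite[\S\S3 and 7]{JJ}.

\begin{thm}\label{JJthm}
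For a simple graph with at least four vertices, the following are equivalent: it is globally rigid in the plane; it is $3$-connected and redundantly rigid; it is $3$-connected and $M$-connected.
\end{thm}

\section{Cancellation}
Fix $\cK$ and a permutation $\sigma$ of $V$. For a $\sigma$-invariant set $F\subseteq K(V)$, let $Z(\sigma,F)$ be the part of the sum defining $Z(\sigma)$ in which $A\subseteq F$, and put
$$L(\sigma,F):=\sum_{k\geq1}\frac{\mu(k)}{k}\,\psi_k\log Z(\sigma^k,F)\ .$$
By \eqref{rank}, each $Z(\sigma^k,F)$ is congruent to $1$ modulo $t$, so the sum converges $t$-adically. If $U\subseteq V$ is invariant, then $L(\sigma,K(U))=L(\sigma|_U)$.

\begin{lem}\label{additive}
We have $L(\sigma,F)=\sum_{F'}L(\sigma,F')$, where $F'$ runs over those components of $F$ which satisfy $\sigma F'=F'$.
\end{lem}
\begin{proof}
Let $F_1,\ldots,F_\ell$ be the components of $F$. For $A\subseteq F$ we have $r(A)=\sum_i r(A\cap F_i)$, and $A$ is admissible if and only if every $A\cap F_i$ is. It follows that $Z(\sigma^k,F)$ is a product, and $L(\sigma,F)$ a sum, over the orbits of $\sigma$ on the components. It is therefore enough to show that $L(\sigma,F)=0$ when $\sigma$ permutes $F_1,\ldots,F_\ell$ cyclically and $\ell\geq2$.

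Given $k$, put $m=\lcm(k,\ell)$. Then $\sigma^k$ has $k\ell/m$ orbits on the components, each of length $m/k$. A $\sigma^k$-invariant subset of the union of one such orbit is determined by its intersection with one component, and this intersection is an arbitrary $\sigma^m$-invariant subset. On passing from the intersection to the whole subset, the rank and the lengths of the edge orbits are multiplied by $m/k$, while the type $b$ or $c$ of each orbit is unchanged. Also, $Z(\sigma^m,F_i)$ does not depend on $i$, because $\sigma$ commutes with $\sigma^m$. Hence
$$Z(\sigma^k,F)=\big(\psi_{m/k}Z(\sigma^m,F_1)\big)^{k\ell/m}\ ,$$
and so
$$L(\sigma,F)=\sum_{m:\ \ell\mid m}\ \frac{\ell}{m}\,\Big(\sum_{k:\ \lcm(k,\ell)=m}\mu(k)\Big)\,\psi_m\log Z(\sigma^m,F_1)\ .$$
Let $p$ be a prime dividing $\ell$. If $p\nmid k$, then $\lcm(pk,\ell)=\lcm(k,\ell)$ and $\mu(pk)=-\mu(k)$. The nonzero terms of each inner sum thus cancel in pairs.
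\end{proof}

Expanding the logarithms gives
\begin{equation}\label{expand}
L(\sigma,F)=\sum_{k,s\geq1}\frac{(-1)^{s-1}\mu(k)}{ks}\sum_{A_1,\ldots,A_s}\ \prod_{i=1}^s t^{k\,r(A_i)}\,\psi_k w_{\sigma^k}(A_i)\ ,
\end{equation}
where the $A_i$ run independently over the nonempty admissible $\sigma^k$-invariant subsets of $F$. The \emph{hull} of a term is the nonempty $\sigma$-invariant set
\begin{equation}\label{hull}
X=\bigcup_{i=1}^s\ \bigcup_{j=0}^{k-1}\sigma^jA_i\ .
\end{equation}
Let $\kappa(X)$ be the sum of the terms with hull $X$ in the expansion of $L(\sigma,K(V))$. The sets $A_i$ all lie in an invariant set $F$ exactly when their hull does. Therefore
\begin{equation}\label{kappa}
L(\sigma,F)=\sum_{\emptyset\neq X\subseteq F,\ \sigma X=X}\kappa(X)\ .
\end{equation}

\begin{lem}\label{vanish}
Let $X$ be a nonempty $\sigma$-invariant set of edges. If $X$ is not $M$-connected, then $\kappa(X)=0$. If $X$ is $M$-connected, then modulo $t^{r(X)+1}$,
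$$\kappa(X)\equiv\begin{cases} t^{r(X)}\,w_\sigma(X)&\hbox{if } X\in\cK\ ,\\ 0&\hbox{otherwise.}\end{cases}$$
\end{lem}
\begin{proof}
Suppose that $X$ is not $M$-connected. An invariant $M$-connected subset of $X$ lies in a unique component of $X$, and that component is invariant. By induction on $|X|$, we may assume that $\kappa$ vanishes on all other nonempty proper invariant subsets of $X$. Equation \eqref{kappa}, applied to $X$ and to its invariant components $X'$, then gives
$$L(\sigma,X)=\kappa(X)+\sum_{X'}L(\sigma,X')\ .$$
By lemma \ref{additive}, $\kappa(X)=0$.

Now let $X$ be $M$-connected. If $X=Y_1\cup Y_2$ with both sets nonempty, then $r(X)<r(Y_1)+r(Y_2)$. When the sets are disjoint this follows from $M$-connectedness, and when they meet it follows from submodularity and \eqref{rank}. The degree in $t$ of a term of \eqref{expand} is the sum of the ranks of the $ks$ sets in \eqref{hull}. For a term with hull $X$, it therefore exceeds $r(X)$ unless $k=s=1$. In that case $A_1=X$, and the term is present precisely when $X\in\cK$.
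\end{proof}

\begin{proof}[Proof of theorem \ref{congthm}]
By \eqref{kappa}, $L(\sigma|_U)$ is the sum of the $\kappa(X)$ with $V(X)\subseteq U$. The invariant subsets of $V$ form a Boolean lattice, whose atoms are the cycles of $\sigma$. By inclusion and exclusion, the left hand side of \eqref{cong} is the sum of the $\kappa(X)$ with $V(X)=V$. Only $M$-connected sets $X$ contribute, by lemma \ref{vanish}, and they all have rank $2n-3$, by lemma \ref{connrank}. The congruence now follows from the second part of lemma \ref{vanish}.
\end{proof}

\begin{rmk}\label{general}
Lemmas \ref{additive} and \ref{vanish} hold for any $\sigma$-invariant matroid without loops on the edges of $K(V)$. It is lemma \ref{connrank} that restricts us to the plane. In dimension three there are circuits which are not rigid, and the argument does not give a recurrence.
\end{rmk}

\section{Recurrences for invariant graphs}\label{recsec}
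The quantities $Z(\sigma)$, $L(\sigma)$ and $\cK(\sigma)$ depend only on the cycle type $\lambda$ of $\sigma$, and we denote them by $Z_\lambda$, $L_\lambda$ and $\cK_\lambda$. Let $m_i(\lambda)$ be the number of cycles of length $i$, and let $\lambda^{(k)}$ be the cycle type of $\sigma^k$. Put
$$z_\lambda:=\prod_i i^{m_i(\lambda)}\,m_i(\lambda)!\ ,\qquad
e(\lambda,\nu):=\prod_i(-1)^{m_i(\lambda)-m_i(\nu)}\binom{m_i(\lambda)}{m_i(\nu)}\ .$$
For $\lambda\vdash n$ with $n\geq2$, theorem \ref{congthm} reads
\begin{equation}\label{rec}
\sum_{\nu}\sum_{k\geq1}e(\lambda,\nu)\,\frac{\mu(k)}{k}\,\psi_k\log Z_{\nu^{(k)}}\ \equiv\ \cK_\lambda\,t^{2n-3}\pmod{t^{2n-2}}\ .
\end{equation}
For $n\leq1$ we have $Z_\lambda=1$.

This system is triangular. For $j\geq1$, the coefficient of $t^j$ on the left is $[t^j]Z_\lambda$ plus an expression which involves only the $Z_\nu$ with $|\nu|<n$, and the coefficients $[t^i]Z_\nu$ with $|\nu|=n$ and $i<j$. If the $\cK_\lambda$ are known, it therefore determines all the $Z_\lambda$, by induction first on $n$ and then on $j$.

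Take $\cK=\{K_2\}$ and set $b_\ell=c_\ell=1$. Then $Z_\lambda$ becomes the polynomial $S_\lambda(t)$ which counts the $\sigma$-invariant sparse graphs by their number of edges. Burnside's lemma gives the following.

\begin{cor}\label{laman}
The number of isomorphism classes of Laman graphs on $n\geq2$ vertices is
$$\sum_{\lambda\vdash n}\frac{1}{z_\lambda}\,[t^{2n-3}]\,S_\lambda(t)\ .$$
Here $S_\lambda=1$ for $|\lambda|\leq1$ and $S_\lambda=1+t$ for $|\lambda|=2$. The $S_\lambda$ with $|\lambda|\geq3$ are the unique polynomials with constant term $1$ and degree at most $2|\lambda|-3$ which satisfy
$$\prod_\nu\prod_{k\geq1}S_{\nu^{(k)}}(t^k)^{\,e(\lambda,\nu)\mu(k)/k}\equiv1\pmod{t^{2|\lambda|-2}}\ .$$
\end{cor}

\begin{exa}
Let $E_\lambda(t)$ count all $\sigma$-invariant graphs by edges. By remark \ref{general}, applied to the matroid in which every set is independent, the $E_\lambda$ satisfy the same congruences. So do the quotients $S_\lambda/E_\lambda$, which are congruent to $1$ modulo $t^6$. For $3\leq n\leq7$ the recurrence is therefore linear:
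$$\sum_\nu e(\lambda,\nu)\,S_\nu/E_\nu\equiv0\pmod{t^{2n-2}}\ .$$
For $n=6$ it gives the following numbers of invariant Laman graphs.
\begin{center}\small\setlength{\tabcolsep}{3.5pt}
\medskip
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|}\hline
$\lambda$&$1^6$&$2\,1^4$&$2^21^2$&$2^3$&$3\,1^3$&$3\,2\,1$&$3^2$&$4\,1^2$&$4\,2$&$5\,1$&$6$\\ \hline
$6!/z_\lambda$&1&15&45&15&40&120&40&90&90&144&120\\
$[t^9]S_\lambda$&3355&125&43&53&4&2&10&1&3&0&2\\ \hline
\end{tabular}
\medskip
\end{center}
The resulting number of isomorphism classes is $9360/720=13$, in agreement with \cite{OEIS}.
\end{exa}

Next take $\cK=\cM$, so that every set of edges is admissible. The right hand side of \eqref{rec} is now unknown, but the congruence still determines $[t^j]Z_\lambda$ for $j<2n-3$. The last coefficient is found from
\begin{equation}\label{total}
Z_\lambda\big|_{t=1}=\prod_{o}\big(1+w_\sigma(o)\big)\ ,
\end{equation}
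where $o$ runs over the orbits of $\sigma$ on all edges. These orbits are explicit. Two distinct cycles of lengths $i$ and $j$ are joined by $\gcd(i,j)$ orbits of weight $b_{\lcm(i,j)}$. A cycle of length $i$ contains $\lfloor (i-1)/2\rfloor$ orbits of weight $b_i$, and one more of weight $c_{i/2}$ if $i$ is even.

Once $Z_\lambda$ is known, the coefficient of $t^{2n-3}$ in \eqref{rec} gives $\cM_\lambda$. Thus \eqref{rec} and \eqref{total} together determine
$$W_\cM=\sum_\lambda \cM_\lambda\,\frac{x^{|\lambda|}}{z_\lambda}\ .$$

Three further classes come with this. The rigid graphs are counted by the coefficient $[t^{2n-3}]Z_\lambda$ just computed. The circuits are the $M$-connected graphs with $2n-2$ edges. The redundantly rigid graphs are the rigid graphs in which no component is a single edge. They are counted by $[t^{2n-3}]Z_\lambda$ for the class $\cK=\cM\setminus\{K_2\}$, for which the right hand side of \eqref{rec} is now known.

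\section{Decompositions of $M$-connected graphs}
In this section we temporarily allow parallel edges, which are represented by equal vectors in the rigidity matroid. Let $A_1$ and $A_2$ be disjoint nonempty sets of edges with exactly two common vertices $u,v$, and let $e$ be an auxiliary edge from $u$ to $v$. Then $A_1\cup A_2$ is called the \emph{$2$-sum} of $A_1+e$ and $A_2+e$.

We use Tutte's decomposition theorem \cite{Tu1,CE}. Every $2$-connected multigraph without loops, and with at least three edges, is obtained by $2$-sums from a unique tree of pieces with the following properties. Each piece is a simple $3$-connected graph on at least four vertices, a cycle of length at least three, or a \emph{bond} of at least three parallel edges. No two cycles and no two bonds are adjacent.

The next lemma is a form of a result in \cite[\S3]{JJ}. We include a proof.

\begin{lem}\label{pieces}
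A simple graph with at least three vertices is $M$-connected if and only if it is $2$-connected and each of its pieces is a bond or belongs to $\cG$.
\end{lem}
\begin{proof}
If the edges of a graph on $n$ vertices split into two nonempty sets with at most one common vertex, then its rank is at most $2n-4$, by \eqref{rank}. So an $M$-connected graph is $2$-connected, by lemma \ref{connrank}.

We claim that a $2$-sum $A_1\cup A_2$ is $M$-connected if and only if both $A_1+e$ and $A_2+e$ are. By \eqref{glue} and a dimension count, the linear spans of $K(V(A_1))$ and $K(V(A_2))$ meet exactly in the line spanned by $e$. Hence, for nonempty $X_i\subseteq A_i$, the set $X_1\cup X_2$ is a circuit if and only if $X_1+e$ and $X_2+e$ are both circuits. Now $A_1\cup A_2$ is $M$-connected exactly when every edge of $A_1$ shares a circuit with every edge of $A_2$. By the above, this happens exactly when, for $i=1,2$, every edge of $A_i$ shares a circuit of $A_i+e$ with $e$. This proves the claim.

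By induction, a $2$-connected graph is $M$-connected if and only if all its pieces are. A bond is $M$-connected. A cycle is sparse, and so is not. The $3$-connected pieces are covered by theorem \ref{JJthm}.
\end{proof}

It is convenient to enlarge the tree of pieces of an $M$-connected simple graph $\Gamma$. Insert a bond with two edges between any two adjacent $3$-connected pieces, and attach one at every edge of $\Gamma$ which lies in a $3$-connected piece. Call the $3$-connected pieces \emph{blocks} and the bonds \emph{hinges}. For $\Gamma=K_2$, take a single hinge. We obtain a tree $T(\Gamma)$ with the following properties.
\begin{itemize}
\item Blocks and hinges alternate.
\item Each block belongs to $\cG$, and each of its edges is glued to exactly one hinge.
\item A hinge is either \emph{filled}, by exactly one edge of $\Gamma$, or \emph{empty}. An empty hinge is adjacent to at least two blocks.
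\end{itemize}
Conversely, such a tree of glued blocks and hinges defines a graph, whose edges are the filled hinges. This graph is simple, since two hinges on the same pair of vertices would force parallel edges in a block between them. If there is a block, suppressing the bonds with two edges gives the Tutte decomposition of the graph. By lemma \ref{pieces} and the uniqueness of that decomposition, $\Gamma\mapsto T(\Gamma)$ is a bijection from $M$-connected graphs to such trees, compatible with isomorphisms.

Cut one of these trees between a hinge and an adjacent block, and order the two vertices of the hinge, which we call the \emph{poles}. The part which contains the hinge is a \emph{network}, and the part which contains the block is a \emph{branch}. Thus a network consists of a multiset of branches on the same poles, together with an optional edge between the poles, and it is not allowed to be empty. A network or branch is \emph{symmetric} if its isomorphism class is unchanged when the poles are exchanged.

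\section{Inversion}
\begin{proof}[Proof of theorem \ref{invthm}]
Modulo $x$ we have $N^+\equiv b_1$ and $N^-\equiv c_1$. So the $\Q[[x]]$-linear map $1-\Theta$ sends $\Lambda$ into $x\Lambda$, and $\sum_{j\geq0}(1-\Theta)^j$ is an inverse of $\Theta$.

To prove the formula we count coloured graphs. Each edge receives either one of the colours $u_1,u_2,\ldots$, or an orientation and one of the colours $v_1,v_2,\ldots$. We regard the colours as variables, and weight a coloured graph by the product of its colours, with a factor $x$ for every vertex which is not a pole. The substitution
$$b_\ell\mapsto\sum_iu_i^\ell+2\sum_iv_i^\ell\ ,\qquad c_\ell\mapsto\sum_iu_i^\ell$$
is injective on $\Lambda$, since the power sums are algebraically independent. It turns $\psi_k$ into the operation of raising every variable to the power $k$, and $w_\sigma(A)$ into the total weight of the $\sigma$-invariant colourings of $A$. We make this substitution throughout. By Burnside's lemma, $W_\cM$ then counts the coloured $M$-connected graphs up to isomorphism.

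We first interpret the series in \eqref{PN} and \eqref{H}. A multiset of coloured branches is the same thing as an $M$-connected graph with a distinguished ordered edge, all other edges being coloured. Label the ends of this edge $1$ and $2$, and let $\Sym_{n-2}$ permute the other vertices. The number of orbits of $\Sym_{n-2}$ is the average number of fixed points of its elements. The number of orbits which are preserved by the transposition $(1\,2)$ is the same average taken over the coset $(1\,2)\,\Sym_{n-2}$.

Now $\partial/\partial b_1$ selects an edge whose ends are fixed, $\partial/\partial c_1$ selects an edge whose ends are exchanged, and $\binom n2/n!=1/(2\,(n-2)!)$. Hence $P^+$ counts the multisets of coloured branches, and $P^-$ counts the symmetric ones. Adding the optional edge and discarding the empty network, we find that $N^+$ counts the coloured networks and $N^-$ the symmetric ones.

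Let $h^+$ count the coloured branches and $h^-$ the symmetric ones. A symmetric multiset is made up of symmetric branches and of pairs consisting of a nonsymmetric branch and its reverse. Therefore
$$\log P^+=\sum_{k\geq1}\frac{\psi_kh^+}{k}\ ,\qquad
\log P^-=\sum_{k\geq1}\frac{\psi_kh^-}{k}+\sum_{k\geq1}\frac{\psi_{2k}(h^+-h^-)}{2k}\ .$$
These are the equations \eqref{H}, so $h^\pm=H^\pm$.

The automorphism group of a coloured graph $\Gamma$ acts on $T(\Gamma)$, and never exchanges a block with a hinge. The quotient is again a tree, and so has one more node than it has edges. Summing over the isomorphism classes of $\Gamma$ gives
\begin{equation}\label{otter}
W_\cM=R_{\mathrm{block}}+R_{\mathrm{hinge}}-R_{\mathrm{pair}}\ ,
\end{equation}
where the three series count, up to isomorphism, the coloured $M$-connected graphs with a marked block, a marked hinge, and a marked adjacent pair.

A graph with a marked block is a member of $\cG$ with a coloured network on each edge. Apply Burnside's lemma to the permutations of the vertices of the block. On an edge orbit of length $\ell$, an invariant assignment repeats one isomorphism class of networks $\ell$ times, and this class must be symmetric if the orbit has weight $c_\ell$. Hence
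$$R_{\mathrm{block}}=\Theta(W_\cG)\ .$$
A graph with a marked hinge is a network which is not just a single branch, taken up to exchange of the poles. A graph with a marked pair consists of a network and a branch, taken up to simultaneous exchange of the poles. Restoring the weight $x^2$ of the poles, we obtain
$$R_{\mathrm{hinge}}=\frac{x^2}{2}\sum_\pm(N^\pm-H^\pm)\ ,\qquad R_{\mathrm{pair}}=\frac{x^2}{2}\sum_\pm N^\pm H^\pm\ .$$
Substituting in \eqref{otter} and applying $\Theta^{-1}$ gives \eqref{inv}.
\end{proof}

For labelled graphs the theorem reduces to an inversion in one variable. Let $M_n(y)$ and $G_n(y)$ count, by edges, the members of $\cM$ and of $\cG$ on the vertex set $\{1,\ldots,n\}$. Put $M=\sum_nM_n(y)\,x^n/n!$ and $G=\sum_nG_n(y)\,x^n/n!$.

\begin{cor}\label{labelled}
The two series
$$D(y):=(1+y)\,\frac{2}{x^2}\frac{\partial M}{\partial y}-1
\quad\hbox{and}\quad
(1+y)\exp\Big(-\frac{2}{x^2}\frac{\partial G}{\partial y}\Big)-1$$
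in $\Q[y][[x]]$ are inverse to each other under composition in $y$.
\end{cor}
\begin{proof}
Set $b_1=y$, and all other $b_\ell$ and $c_\ell$ equal to zero. As our graphs have no isolated vertices, $W_\cM$ and $W_\cG$ become $M$ and $G$. The series $N^+$ becomes $D$, and $H^+$ becomes $h:=\log\big((1+D)/(1+y)\big)$. The series $N^-$ and $H^-$ vanish, as do $\psi_kN^\pm$ and $\psi_kH^\pm$ for $k\geq2$. So \eqref{otter} becomes
$$M(x,y)=G(x,D)+\frac{x^2}{2}\big(D-(1+D)h\big)\ .$$
Differentiate with respect to $y$, use the definition of $D$, and cancel the unit $\partial D/\partial y$. The result is $h=2x^{-2}\,(\partial G/\partial y)(x,D)$, which says that the second series takes the value $y$ at $D(y)$. Both series are congruent to $y$ modulo $x$, so they are mutually inverse.
\end{proof}

\begin{exa}
The same specialization turns \eqref{rec} and \eqref{total}, for $\lambda=1^n$ and $\cK=\cM$, into
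\begin{equation}\label{labrec}
\begin{gathered}
\sum_{j=2}^n(-1)^{n-j}\binom nj\log Z_{1^j}\equiv M_n(y)\,t^{2n-3}\pmod{t^{2n-2}}\ ,\\
Z_{1^n}\big|_{t=1}=(1+y)^{\binom n2}\ .
\end{gathered}
\end{equation}
One finds $M_4=y^6$, $M_5=15y^8+10y^9+y^{10}$ and
$$M_6=537y^{10}+735y^{11}+395y^{12}+105y^{13}+15y^{14}+y^{15}\ .$$
Corollary \ref{labelled} gives $G_4=M_4$, $G_5=M_5$ and
$$G_6=M_6-45y^{10}(1+y)\ ,\qquad G_7=M_7-210y^{12}(1+y)(12+9y+y^2)\ .$$
The table lists the numbers of labelled globally rigid graphs with $n$ vertices and $2n-2+i$ edges for $i\leq5$, and the total over all $i$.
\begin{center}\small
\medskip
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
&$i=0$&$i=1$&$i=2$&$i=3$&$i=4$&$i=5$&total\\ \hline
$n=4$&1&&&&&&1\\
$n=5$&15&10&1&&&&26\\
$n=6$&492&690&395&105&15&1&1698\\
$n=7$&27755&58905&63990&42392&18732&5880&219216\\ \hline
\end{tabular}
\medskip
\end{center}
As a check, there are $1768$ labelled $3$-connected graphs on six vertices. The difference $1768-1698=70$ is accounted for by the $60$ prisms and the $10$ copies of $K_{3,3}$, which are Laman graphs and hence not redundantly rigid.
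\end{exa}

\section{The cost of counting}
We do not expand the series of theorem \ref{invthm} in all the variables $b_\ell$ and $c_\ell$. Instead we use the fact that the recurrences of section \ref{recsec} remain valid, and triangular, after any homomorphism of coefficient rings which commutes with the $\psi_k$.

\begin{proof}[Proof of corollary \ref{time}]
Fix $n$. We run the recurrences for all partitions of size at most $n+2$, keeping the logarithms modulo $t^{2n+2}$. There are $e^{O(\sqrt n)}$ such partitions, and each sum \eqref{rec} has $e^{O(\sqrt n)}$ nonzero terms. One run therefore costs $e^{O(\sqrt n)}$ operations in the coefficient ring.

For the first five classes we set $b_\ell=c_\ell=y^\ell$ and work in $\Q[y]/(y^{n^2})$. The required numbers are then given by section \ref{recsec} and Burnside's lemma.

For globally rigid graphs, let $\beta,\gamma\in\Q[y][[x]]$, and let $\varepsilon$ be the substitution $b_\ell\mapsto\psi_\ell\beta$, $c_\ell\mapsto\psi_\ell\gamma$. It commutes with every $\psi_k$. We choose $\beta$ and $\gamma$ so that
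\begin{equation}\label{fix}
\beta=\frac{1+y}{\varepsilon(P^+)}-1\ ,\qquad \gamma=\frac{1+y}{\varepsilon(P^-)}-1\ .
\end{equation}
Since $P^\pm\equiv1\pmod x$, the right hand sides modulo $x^{j+1}$ depend only on $\beta$ and $\gamma$ modulo $x^j$. So there is a unique solution, and $n$ iterations starting from $\beta=\gamma=y$ find it modulo $x^{n+1}$. Equation \eqref{fix} says that $\varepsilon(N^\pm)=y$, so that $\varepsilon\circ\Theta$ sends both $b_\ell$ and $c_\ell$ to $y^\ell$. By theorem \ref{invthm}, the series counting the unlabelled members of $\cG$ by vertices and edges is
\begin{equation}\label{final}
\varepsilon(W_\cM)-x^2y+\frac{x^2(1+y)}{2}\big(\varepsilon(H^+)+\varepsilon(H^-)\big)\ .
\end{equation}
The series $\varepsilon(H^\pm)$ are obtained from $\varepsilon(P^\pm)$ by solving \eqref{H} degree by degree.

It remains to compute $\varepsilon(W_\cM)$ and $\varepsilon(P^\pm)$ for given $\beta$ and $\gamma$. Consider the ring
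$$R:=\Q[x,y,\xi,\eta]/(x^{n+1},\,y^{n^2},\,\xi^2,\,\xi\eta,\,\eta^2)\ ,$$
with $\psi_k\xi=\psi_k\eta=0$ for $k\geq2$. Send $b_1$ to $\beta+\xi$ and $c_1$ to $\gamma+\eta$, and treat the other variables as $\varepsilon$ does. This homomorphism commutes with the $\psi_k$, and it sends $\cM_\lambda$ to
$$\varepsilon(\cM_\lambda)+\xi\,\varepsilon\Big(\frac{\partial\cM_\lambda}{\partial b_1}\Big)+\eta\,\varepsilon\Big(\frac{\partial\cM_\lambda}{\partial c_1}\Big)\ .$$
One run of the recurrences over $R$ thus gives all three series modulo $(x^{n+1},y^{n^2})$. The dimension of $R$ is $O(n^3)$, and $n+1$ runs suffice for \eqref{fix} and \eqref{final}. The total is $e^{O(\sqrt n)}$ operations on rational numbers.

In the labelled case, \eqref{labrec} and the inversion in corollary \ref{labelled} involve only truncated series with polynomially many coefficients. They take a polynomial number of operations.

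Finally, all these computations divide only by integers whose prime factors are at most $2n+1$, and by series with constant term $1$. The answers are nonnegative integers smaller than $2^{n^2}$. We may therefore work throughout modulo $p^{n^2}$, where $p$ is the least prime exceeding $2n+1$. Each arithmetic operation then takes time polynomial in $n$.
\end{proof}

\end{document}
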